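# A Short Proof that Fixed-Order Testing Is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a principal gain by randomizing the order of two tests when the agent can fake his attributes at a cost? The main theorem of Qiu and Shan (2025) says that she cannot: stringent tests in a fixed order are optimal for every distribution of types. This note gives a short proof that never solves for the agent's best response. The types who can afford to pass the tests in a given order form the closed convex hull of a neighborhood of the tests' intersection and one further point. It is enough to follow that point. The proof treats both disclosure rules at once, replaces a lemma of the original argument that is false as stated, and works for every norm.

## 1 Introduction

A job candidate who meets two interviewers in turn can present himself differently to each. So can a firm that reports to two regulators. Keeping the order of the tests uncertain discourages this, and one might expect such uncertainty to help a principal who must exclude every unqualified agent.

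Qiu and Shan (2025, Theorem 1) state that it does not. The difficulty is that tests which exclude all unqualified agents under a random order may admit some of them under a fixed order. A principal who gives up randomization must therefore change her tests, without losing the qualified agents she was selecting.

Which tests should she switch to? I show that, given the region where both tests are passed, the answer for each order depends on a single type. This is the last type on the boundary of the first test who can still afford the second, and I call it the *tip*. Three short cases produce a fixed-order mechanism that keeps the tip, keeps everyone who could afford to pass both tests at once, and admits nobody unqualified. Averaging over the two orders, as Qiu and Shan do, finishes the proof.

The whole argument is in Appendix A and uses no earlier result. Appendix B adds that the optimum is attained, which the original proof takes for granted.

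## 2 Model

The model is the manipulation setting of Qiu and Shan (2025) without communication. An agent has a type $x\in\mathbb R^2$, drawn from an arbitrary distribution $F$. He is *qualified* if $x\in H=h_A\cap h_B$, where the criteria $h_A,h_B$ are closed half planes whose boundary lines meet in one point. A *test* is any closed half plane.

**Sequential mechanisms.** The principal announces tests $\tilde h_A,\tilde h_B$, the probability $q$ that $\tilde h_A$ comes first, and whether the first test will be disclosed once it is taken. The agent presents attributes $y$ at the first test and $z$ at the second, at cost $\|x-y\|+\|y-z\|$ in the Euclidean norm. His choice of $z$ may depend on the realized order only under disclosure. He is selected, and earns 1, if he passes both tests. His true type does not change.

The agent maximizes expected utility and breaks ties in favor of selection. Let $\pi(x)$ be the probability that type $x$ is selected. The mechanism is *feasible* if $\pi(x)=0$ for every $x\notin H$. The principal maximizes the *value* $\int\pi\,dF$ over feasible mechanisms.

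**Fixed-order mechanisms** are those with $q\in\{0,1\}$. I write $(h_1,h_2)$ for the one that applies $h_1$ and then $h_2$.

Throughout, $\mathbb B$ is the closed unit disc and $d$ denotes distance.

## 3 An example and preliminary analysis

Take orthonormal coordinates $(u,v)$ and let
$$H=\{u\ge-1,\ v\ge-1\},\qquad \tilde h_A=\{3u\ge4v\},\qquad \tilde h_B=\{v\ge0\}.$$
With $q=3/4$ and no disclosure, these tests are feasible, as Section 4.2 verifies. With $q=1$ they are not: the unqualified type $(-6/5,-9/10)$ passes $\tilde h_A$ for free and then reaches $\tilde h_B$ at cost $9/10$. So the principal cannot always just fix the order and keep her tests.

**Preliminary analysis.** The cost of passing $h_1$ and then $h_2$ is
$$\phi(x)=\min_{y\in h_1}\big\{\|x-y\|+d(y,h_2)\big\}.$$
The expression in braces is jointly convex in $(x,y)$, so $\phi$ is convex and continuous. For each budget $r>0$, the set
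$$S_r(h_1,h_2)=\{x:\phi(x)\le r\}$$
is therefore closed and convex. The mechanism $(h_1,h_2)$ selects exactly $S_1(h_1,h_2)$.

Say that the tests *cross* if their boundary lines are not parallel, so that $K=h_1\cap h_2$ is a wedge. The *tip* $c_r(h_1,h_2)$ is then the unique point on the boundary of $h_1$ at distance $r$ from the half plane $h_2$. The tip of a fixed-order mechanism means $c_1$.

**Lemma 1.** *For crossing tests, $S_r(h_1,h_2)$ is the closed convex hull of $K+r\mathbb B$ and $c_r(h_1,h_2)$.*

Since $H$ is closed and convex, it follows that for crossing tests
$$(h_1,h_2)\text{ is feasible}\iff K+\mathbb B\subset H\ \text{ and }\ c_1(h_1,h_2)\in H.\tag{1}$$
For example, the two criteria, each shifted inward by 1, satisfy (1).

## 4 Manipulation

### 4.1 Optimal sequential mechanism

**Theorem 1** (Qiu and Shan). *Let $F$ be any distribution.*

1. *Every feasible sequential mechanism has stringent tests: $\tilde h_A\cap\tilde h_B\subsetneq H$.*
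2. *Some fixed-order mechanism is optimal among all feasible sequential mechanisms.*

Two more lemmas are needed. The first says that a random order acts as a budget for each of the two orders. Disclosure only changes the budgets:
$$(r_A,r_B)=\begin{cases}(q,\,1-q)&\text{without disclosure,}\\(1,\,1)&\text{with disclosure.}\end{cases}$$
With $K=\tilde h_A\cap\tilde h_B$, put
$$R_A=(K+\mathbb B)\cup S_{r_A}(\tilde h_A,\tilde h_B),\qquad R_B=(K+\mathbb B)\cup S_{r_B}(\tilde h_B,\tilde h_A).$$

**Lemma 2.** *Suppose that $0<q<1$ and the tests cross. Then*
$$\pi\le q\,\mathbf 1_{R_A}+(1-q)\,\mathbf 1_{R_B}.\tag{2}$$
*The mechanism is feasible if and only if $H$ contains $K+\mathbb B$ and the two tips $c_{r_A}(\tilde h_A,\tilde h_B)$ and $c_{r_B}(\tilde h_B,\tilde h_A)$.*

The second says that the principal never needs a budget below 1.

**Lemma 3.** *Let $h_1,h_2$ be crossing tests with intersection $K$, and let $0<r\le1$. If $H$ contains $K+\mathbb B$ and $c_r(h_1,h_2)$, then some feasible fixed-order mechanism selects every type in $(K+\mathbb B)\cup S_r(h_1,h_2)$.*

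Raising the budget to 1 pushes the tip outward, possibly out of $H$. The idea is to pull it back by rotating the second test so that the wedge widens. When this is not enough, two explicit mechanisms are available, and one of them selects the old tip.

Lemma 3 covers each of $R_A$ and $R_B$ by a feasible fixed-order mechanism. By (2), the better of these is at least as good as the random order. The proofs are in Appendix A.

### 4.2 Comparison to the original proof

The original proof uses eight lemmas and a proposition. It finds the agent's cheapest path by reflection, divides the manipulating types into five regions, and compares regions by trigonometry. It separates acute from obtuse angles and gives one argument for each disclosure rule. None of these steps is needed here.

One of its steps also has to be replaced. Let $h_A',h_B'$ be the translates of the criteria whose boundaries pass through the apex of $\tilde h_A\cap\tilde h_B$. Given a feasible random order without disclosure, Lemma 2 of Qiu and Shan (2025) asserts that $(\tilde h_A,h_B')$ and $(\tilde h_B,h_A')$ are both feasible, and that one of them is at least as good.

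The example of Section 3 contradicts this. There $K+\mathbb B\subset H$, and the tips $(-1,-3/4)$ and $(-5/12,0)$ lie in $H$. The random order is thus feasible by Lemma 2 above. But $h_B'=\tilde h_B$, and we saw that $(\tilde h_A,\tilde h_B)$ is infeasible.

The other candidate cannot take its place. By Lemma 1, $(\tilde h_B,h_A')$ selects only types within distance 1 of the positive quadrant. It misses $x=(-8/9,-2/3)$, which is at distance $10/9$. The random order selects $x$ with positive probability, since he can secure $3/4-2/3>0$. So if $F$ is concentrated at $x$, one candidate is infeasible and the other is strictly worse than the random order.

The proof of Lemma 3 instead gives $(\{u\ge v\},\{v\ge0\})$. Type $x$ passes this mechanism through $(-2/3,-2/3)$ and $(-2/3,0)$, at cost $8/9$.

## 5 Robustness to cost functions

Theorem 1 remains true if $\|\cdot\|$ is any norm on $\mathbb R^2$. The distance to a half plane is still the positive part of an affine function, and the proofs apply with "disc" read as "ball of the norm".

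The shape of the disc matters only in Case 3 of the proof of Lemma 3, which uses that the apex $p$ of a wedge $V$ lies outside its inscribed unit disc $\Delta$. If instead $p\in\Delta$, that case is immediate. In its notation, $V=(f\cap g_0)+(p-o)\subset(f\cap g_0)+\mathbb B$, so $(f,g_0)$ selects all of $V$.

## 6 Relation to the literature

**Literature on test design.** The model and the theorem are due to Qiu and Shan (2025), who build on the one-dimensional analysis of Perez-Richet and Skreta (2022). Several ingredients here are also theirs: averaging over two fixed-order mechanisms, checking feasibility at extreme points, and the mechanism in Case 2 of Lemma 3. The two mechanisms in Case 3, and the fact that together they cover a wedge, come from their Theorem 2 on cheap talk. I reprove that fact using inscribed discs.

What this note adds is the direct proof of Lemma 1, the common treatment of the disclosure rules, and Lemma 3. The optimality of a fixed order is also announced in Qiu and Shan (2026). I have seen only the abstract of that paper, so all comparisons refer to the arXiv text of February 2025. I know of no other proof.

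**Literature on strategic classification.** Following Hardt et al. (2016), Cohen et al. (2023) introduced screening by a sequence of linear classifiers in a fixed order. They observed that the agent's problem is a convex program and solved it for two tests in the plane. Only the convexity plays a role here.

## 7 Conclusion

For each order of the tests, the types who can pass are determined by the intersection of the tests, a budget and one tip. Randomization lowers the budgets, and whatever a lower budget achieves for one order can be matched at full budget by other tests. This is why a fixed order is optimal.

## Appendix A: Omitted proofs in Sections 3 and 4

### A.1 Preparation: the types who can pass

**Proof of Lemma 1.** The closed convex set $S_r$ contains $K+r\mathbb B$ and $c_r$, so it contains their hull.

Conversely, put the origin at the apex of $K$. Let $x\in S_r$, and let $y\in h_1$ attain $\phi(x)$. Write $d(y,h_2)=sr$, so that $0\le s\le1$ and $\|x-y\|\le(1-s)r$. Subtracting $sc_r$ moves $y$ parallel to the boundary of $h_1$ and a distance $sr$ toward $h_2$. Hence $k=y-sc_r\in K$. If $s<1$, then
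$$x=s\,c_r+(1-s)\Big(\frac{k}{1-s}+\frac{x-y}{1-s}\Big),$$
and the point in parentheses lies in $K+r\mathbb B$. If $s=1$, then $x=c_r+k$ is the limit of $\sigma c_r+(1-\sigma)\frac{k}{1-\sigma}$ as $\sigma\uparrow1$. ∎

A type who can secure positive utility is selected with positive probability. In a feasible mechanism, all such types and their limits therefore lie in $H$. Any type at distance less than 1 from $K=\tilde h_A\cap\tilde h_B$ secures positive utility by moving into $K$ and staying there. So every feasible mechanism satisfies
$$K+\mathbb B\subset H.\tag{3}$$

**Proof of Lemma 2.** A best response of type $x$ has nonnegative utility. If it succeeds under both orders, then $y\in K$ and $\|x-y\|\le1$, so $x\in R_A\cap R_B$.

Suppose it succeeds only when $\tilde h_A$ comes first, along a path of length $\ell$. Its expected cost is then at most $q$. This cost equals $\ell$ without disclosure and is at least $q\ell$ with disclosure. Hence $\ell\le r_A$ and $x\in R_A$. The other order is symmetric, which proves (2).

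Suppose the mechanism is feasible, so that (3) holds. A type in $\tilde h_A$ at distance $\delta<r_A$ from $\tilde h_B$ can stay put for the first test and then move to $\tilde h_B$. Under disclosure, let him move only if $\tilde h_A$ came first. He secures at least $q-\delta>0$ without disclosure and $q(1-\delta)>0$ with it. The tip $c_{r_A}(\tilde h_A,\tilde h_B)$ is a limit of such types, so it lies in $H$. The same holds for the other tip.

Conversely, if $H$ contains $K+\mathbb B$ and both tips, then it contains $R_A$ and $R_B$ by Lemma 1. Feasibility follows from (2). ∎

### A.2 Proof of the main results

**Proof of Lemma 3.** Write $c=c_r(h_1,h_2)$. A fixed-order mechanism selects a closed convex set. By Lemma 1, it suffices to find a feasible one that selects $K+\mathbb B$ and $c$.

Use as coordinates $u,v$ the signed distances to the two boundary lines of $H$, shifted to vanish at the apex of $K$. These coordinates need not be orthogonal. Since $K+\mathbb B\subset H$,
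$$H=\{u\ge-\alpha,\ v\ge-\beta\}\quad\text{with }\alpha,\beta\ge1,$$
and the cone $K$ lies in $Q=\{u\ge0,\ v\ge0\}$. Note that $Q+\mathbb B\subset H$.

Name the coordinates so that the edge of $K$ nearer the $v$-axis lies on the boundary of $h_1$. Then
$$h_1=\{u\ge\lambda v\},\qquad h_2=\{v\ge\mu u\},\qquad c=(-\lambda t,-t),$$
where $\lambda,\mu\ge0$, $\lambda\mu<1$ and $t>0$.

For $0\le\nu\le\mu$, let $g_\nu=\{v\ge\nu u\}$. This test crosses $h_1$, and $K\subset h_1\cap g_\nu\subset Q$. So $(h_1,g_\nu)$ selects $K+\mathbb B$, and by (1) it is feasible whenever its tip lies in $H$.

**Case 1: $t\ge1$.** We have $d(c,g_\mu)=r\le1\le t=d(c,g_0)$. By continuity, $d(c,g_\nu)=1$ for some $\nu$. The tip of $(h_1,g_\nu)$ is then $c\in H$, so this mechanism is feasible and selects $c$.

**Case 2: $t<1$ and $\lambda\le1$.** The mechanism $(h_1,g_0)$ has tip $(-\lambda,-1)\in H$, so it is feasible. Type $c$ passes it at cost $t$.

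**Case 3: $t<1$ and $\lambda>1$.** Now $c$ lies in the wedge $V=\{u\ge-\alpha,\ v\ge-1\}\subset H$, whose apex is $p=(-\alpha,-1)$. Let
$$f=\{u\ge1-\alpha\},\qquad f'=\{u\ge1-\alpha+v\}.$$
Since $\lambda>1$ and $\alpha\ge1$, we have $K\subset f'\cap g_0\subset f\cap g_0$. The last set consists of the centers of the unit discs contained in $V$. The tips of $(f,g_0)$ and $(f',g_0)$ are $(1-\alpha,-1)$ and $p$, both in $V$. So both mechanisms are feasible by (1), and both select $K+\mathbb B$.

It remains to see that one of them selects $c$. The unit disc $\Delta$ centered at $o=(1-\alpha,0)\in f'\cap g_0$ touches both edges of $V$, so every ray from $p$ in $V$ meets it. Hence, for some $s\ge0$, the point $c$ lies in $p+s(\Delta-p)$, a disc of radius $s$ contained in $V$.

- If $s\ge1$, then $c$ lies in a unit disc contained in $V$, so $(f,g_0)$ selects it.
- If $s<1$, then $c$ lies in the convex hull of $p$ and $\Delta$, so $(f',g_0)$ selects it. ∎

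**Proof of Theorem 1.** Part 1 follows from (3), because $H+\mathbb B\not\subset H$.

For part 2, take a feasible mechanism. If its tests do not cross, then $\pi$ is constant along each line parallel to their boundaries. Since $H$ contains no line, the mechanism selects nobody, and any feasible fixed-order mechanism is at least as good.

If the tests cross and $0<q<1$, then Lemma 2 lets us apply Lemma 3 to each order. This gives two feasible fixed-order mechanisms whose selected sets satisfy $S^A\supset R_A$ and $S^B\supset R_B$. By (2),
$$\int\pi\,dF\ \le\ qF(S^A)+(1-q)F(S^B)\ \le\ \max\{F(S^A),F(S^B)\}.$$
Every feasible mechanism is thus matched or beaten by a feasible fixed-order one. A best fixed-order mechanism, which exists by Appendix B, is therefore optimal. ∎

## Appendix B: The optimum is attained

Let $W$ be the supremum of the values of feasible fixed-order mechanisms. If $W=0$, any of them attains it. Otherwise take feasible $(h_1^n,h_2^n)$ whose selected sets $S^n$ satisfy $F(S^n)>W/2$ and $F(S^n)\to W$. These tests cross, since they select someone. Let $c^n$ be their tips.

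**Step 1: passing to a limit.** Use signed distances as coordinates, so that $H=\{u\ge0,\ v\ge0\}$. Both coordinates are nondecreasing along the edges of $h_1^n\cap h_2^n\subset H$, and $c^n$ lies on the backward extension of one edge. By Lemma 1, every $x\in S^n$ therefore satisfies $0\le c^n\le x+(1,1)$ coordinatewise. A disc of probability above $1-W/2$ meets every $S^n$, so the tips are bounded.

The tests are determined by the tip and their unit normals. Along a subsequence, they thus converge to half planes $h_1,h_2$. The cost functions $\phi^n$ converge pointwise to the cost function $\phi$ of $(h_1,h_2)$. Indeed, the cheapest passing paths from a given type are bounded and their limit points pass $(h_1,h_2)$, while every path that passes $(h_1,h_2)$ is a limit of paths that pass $(h_1^n,h_2^n)$.

It follows that $\{\phi<1\}\subset H$. Also, with $S=\{\phi\le1\}$, a type that lies in infinitely many $S^n$ lies in $S\cap H$. Hence $F(S\cap H)\ge\limsup F(S^n)=W$.

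**Step 2: selecting $S\cap H$.** If $\phi<1$ somewhere, then by convexity $S$ is the closure of $\{\phi<1\}$. So $(h_1,h_2)$ is feasible and attains $W$.

Otherwise $d(h_1,h_2)=\min\phi=1$, and $S$ is the boundary line of $h_1$. Like the boundaries of the $h_1^n$, this line has a direction in which both coordinates are nondecreasing. So $L=S\cap H$ is a ray.

Choose a wedge $V\subset H$ that has $L$ as an edge. Let $p$ be its apex and $o$ the center of its inscribed unit disc. Let $K$ be the wedge at $o$ whose edges point along $o-p$ and along $L$, and use the half planes bounding $K$ along these edges as the first and second test. Then $K+\mathbb B\subset V$ and the tip is $p$, so this mechanism is feasible by (1). It selects $p$ and the part of $L$ beyond the point where the disc touches $L$. By convexity it selects all of $L$, so it attains $W$. ∎
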